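\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand\bR{\mathbb{R}}
\newcommand\bH{\mathbb{H}}
\newcommand\frH{\mathfrak{H}}
\newcommand\cR{\mathcal{R}}
\newcommand\Sin{\Sigma_{\mathrm{in}}}
\newcommand\Sout{\Sigma_{\mathrm{out}}}
\newcommand\So{\mathring{S}}
\newcommand\loc{\mathrm{loc}}
\newcommand\fl{(-\Delta_v)^{\alpha/2}}
\newcommand\dist{\mathsf{d}}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Nonlocal kinetic equations in domains]{Nonlocal kinetic equations with general stable operators and partially absorbing boundaries: the sharp $L_p$ theory}
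\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponents $p$ for which a kinetic equation driven by a symmetric $\alpha$-stable operator has maximal $L_p$ regularity up to a wall that absorbs particles or reflects a fraction of them. The L\'evy measure may be singular. For an absorbing half space the range is $p<(2+\alpha)^2/(\alpha(1+\alpha))$. The same range holds in bounded $C^3$ domains when $\alpha>1$. When $\alpha=1$, it is $p<9/2$ in convex domains and $p\le 3$ in all the others.
\end{abstract}

\maketitle

\section{Introduction}

We consider the kinetic equation
\begin{equation}\label{eq}
\begin{cases}
\partial_tu+v\cdot\nabla_xu-Lu+\lambda u=f, & t<T,\ x\in\Omega,\ v\in\bR^d,\\
u(t,x,v)=a\,u(t,x,R_xv), & t<T,\ x\in\partial\Omega,\ v\cdot n_x>0.
\end{cases}
\end{equation}
Here $n_x$ is the inner unit normal, $R_xv=v-2(v\cdot n_x)n_x$, $\lambda\ge0$, and $a\in[0,1)$. The wall reflects a fraction $a$ of the particles and absorbs the rest. The operator $L$ acts on the velocity variable:
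\[
Lu(v)=\frac12\int_{\bR^d}\big(u(v+y)+u(v-y)-2u(v)\big)\,\nu(dy),
\]
where $\nu$ is a nondegenerate symmetric $\alpha$-stable L\'evy measure and $\alpha\in(0,2)$.

The main example is $L=-\fl$, for which \eqref{eq} is the basic linear model of the Boltzmann equation without cutoff. We also allow $L=-\sum_i(-\partial_{v_i}^2)^{\alpha/2}$, whose L\'evy measure lives on the coordinate axes.

When $\Omega=\bR^d$, the maximal regularity estimate
\begin{equation}\label{mr}
\|\fl u\|_{L_p}+\|(\partial_t+v\cdot\nabla_x)u\|_{L_p}\le N\|f\|_{L_p}
\end{equation}
was proved by Alexandre \cite{Al} for $p=2$ and by Chen and Zhang \cite{CZ} for all $p\in(1,\infty)$. At a wall, the transport degenerates on the grazing set $\{v\cdot n_x=0\}$, and solutions are singular there. To our knowledge, \eqref{mr} has not been established up to an absorbing wall for any nonlocal operator, even for $p=2$ in a half space.

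We find exactly when it holds. Let $\gamma$ be the smallest positive root of
\[
\tan\frac{\pi\gamma}{2}\,\tan\frac{\pi(1+\gamma)}{2(1+\alpha)}=\frac{1-a}{1+a},
\qquad\text{and put}\quad p_*=\frac{2+\alpha}{\alpha-\gamma}.
\]
In a half space, \eqref{eq} is solvable with the estimate \eqref{mr} if and only if $p<p_*$. For $a=0$ we have $\gamma=\alpha/(2+\alpha)$ and $p_*=(2+\alpha)^2/(\alpha(1+\alpha))$. In bounded $C^3$ domains the same threshold governs the estimate on bounded sets of velocities, provided that $\alpha>1$. For $\alpha=1$ the curvature of the wall has the same order as $L$, and it changes the answer: when $a=0$, the range is $p<9/2$ in convex domains and $p\le3$ in nonconvex ones. We do not treat curved domains when $\alpha<1$, or when $\alpha=1$ and $a>0$.

Our starting point is the work of Dong and Ryu \cite{DR} on the exterior Dirichlet problem for stable operators. They obtain a weighted zeroth order estimate from two one dimensional barriers and a convexity inequality, with no kernel bounds. They then raise the order by a dyadic localization and the whole space theory. A related identity for the fractional Laplacian appears in \cite{BJLP}, and the weighted spaces go back to Krylov \cite{Kr}.

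Three changes are needed for \eqref{eq}. First, the relevant distance is the kinetic distance to the grazing set. Its powers are not barriers, so in Section \ref{sec_bar} we construct homogeneous solutions for the equation and for its adjoint. The sharp range requires degrees below $-2$. Second, the zeroth order inequality in Section \ref{sec_zero} contains boundary terms, and their balance determines $\gamma$. Third, the dyadic pieces still touch the wall. In Section \ref{sec_high} we continue the solution through the outgoing boundary and use the reflection of this continuation to remove the incoming data. This does not require $L$ to be invariant under reflections. Curved domains and the optimality are handled in Section \ref{sec_proof}.

We briefly review related work. Further whole space estimates are in \cite{Bo,BCLP,DY} for second order operators and in \cite{HMP,NZ} for nonlocal ones. For second order equations with pure specular reflection, $L_p$ estimates follow from a mirror extension \cite{DGY}, and the optimal regularity is found in \cite{RW}. H\"older estimates at an absorbing wall are proved in \cite{HJV,Si,Zh}. Kim and Weidner obtain the optimal exponent in \cite{KW1} and treat Maxwell conditions in \cite{KW2}. The absorption--reflection law in \eqref{eq} is used, for instance, in \cite{CS}. For the non-cutoff Boltzmann equation in a domain, conditional $L_\infty$ bounds are proved in \cite{OS}.

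The exponent $\gamma$ for $a=0$ is known in probability. Profeta and Simon \cite{PS} found it in their study of the persistence of integrated stable processes, and the ratio $c_-/c_+$ in Lemma \ref{lem_1d} below agrees with their Mellin transform of the hitting velocity. Our construction is analytic and does not use their results.

We end with notation. We write $x=(x_1,x')$, $\bR^d_+=\{x_1>0\}$, $p'=p/(p-1)$, and
\[
m:=1+\alpha,\qquad Y:=\partial_t+v\cdot\nabla_x.
\]
The $L_p$ norm in $(t,x,v)$ is $\|\cdot\|_p$, and $\|u\|_{\bH^s_p}:=\|u\|_p+\|(-\Delta_v)^{s/2}u\|_p$. We put $[L,\xi]u=L(\xi u)-\xi Lu$. The constant $N$ may change from line to line.

\section{Main results}

We begin with the operator.

\begin{assumption}\label{ass}
There is a finite symmetric measure $\mu$ on $S^{d-1}$ such that
\[
\psi(\xi):=\int_{S^{d-1}}|e\cdot\xi|^\alpha\,\mu(de)>0\quad\text{for all }\xi\ne0,
\]
and $\nu(E)=c_\alpha\int_{S^{d-1}}\int_\bR 1_E(re)|r|^{-1-\alpha}\,dr\,\mu(de)$. The constant $c_\alpha$ is chosen so that $L$ has the symbol $-\psi$.
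\end{assumption}

This assumption is always in force. It gives
\begin{equation}\label{marg}
\nu(\{y:y_1\in E\})=c_\alpha\psi(e_1)\int_E|r|^{-1-\alpha}\,dr,\qquad E\subset\bR\setminus\{0\}.
\end{equation}
To handle curvature when $\alpha=1$, we allow a constant force $b\in\bR^d$ and set
\[
P:=Y+b\cdot\nabla_v-L,\qquad P^*:=-Y-b\cdot\nabla_v-L.
\]
We always take $b=0$ unless $\alpha=1$ and $\Omega=\bR^d_+$. Let
\[
\tau:=\frac12+\frac1\pi\arctan\frac{b_1}{\psi(e_1)},\qquad \gamma_0:=\frac{m-2\tau}{m+2\tau}\in(0,\min\{1,\alpha\}).
\]
We define $\gamma\in(0,\gamma_0]$ and $p_*$ by
\begin{equation}\label{gamma}
\tan\frac{\pi\gamma}2\,\tan\frac{\pi\tau(1+\gamma)}{m}=\frac{1-a}{1+a},\qquad p_*:=\frac{2+\alpha}{\alpha-\gamma}>2.
\end{equation}
The product of tangents increases from $0$ to $1$ on $[0,\gamma_0]$, so $\gamma$ is well defined. For $b=0$ these are the numbers in the introduction.

Let $T\in(-\infty,\infty]$ and $Q=Q_T:=(-\infty,T)\times\Omega\times\bR^d$. The lateral boundary $\Sigma$ splits into $\Sin$, $\Sout$, and $\Sigma_0$, on which $v\cdot n_x$ is positive, negative, and zero. Suppose that $u$ and $Yu$ are locally in $L_p$ up to $\Sigma\setminus\Sigma_0$. Then $u$ is absolutely continuous along almost every line of $Y$. Its limits along these lines define a trace in $L_{p,\loc}(\Sigma\setminus\Sigma_0)$, which depends continuously on $u$ and $Yu$; see \cite{Ce}. The boundary condition in \eqref{eq} reads
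\begin{equation}\label{bc}
u=a\cR u\quad\text{a.e. on }\Sin,\qquad \cR u(t,x,v):=u(t,x,R_xv).
\end{equation}

\begin{definition}
The space $S_p(Q)$ consists of the functions with
\[
\|u\|_{S_p}:=\|u\|_{\bH^\alpha_p}+\|Yu\|_p<\infty,
\]
and $\So_p$ is the closed subspace defined by \eqref{bc}. We write $u\in\So_{p,\loc}$ if $u\in L_p(Q)$ and $\eta u\in\So_p$ for every radial $\eta=\eta(v)\in C_c^\infty(\bR^d)$.
\end{definition}

Next we define weighted spaces for $\Omega=\bR^d_+$. Put
\[
\rho:=|x_1|^{1/m}+|v_1|,\qquad \|u\|_{p,\theta}:=\|\rho^{\theta/p}u\|_p,
\]
and let $L_{p,\theta}$ be the corresponding space. Fix a smooth $\zeta_0(x_1,v_1)\ge0$, even in $v_1$ and supported in $\{1/2<\rho<2\}$, such that the functions $\zeta_n=\zeta_0(2^{-mn}x_1,2^{-n}v_1)$, $n\in\mathbb Z$, sum to $1$ on $\{\rho>0\}$. Set
\[
\|u\|^p_{\bH^\alpha_{p,\theta}}:=\|\rho^{-\alpha}u\|_{p,\theta}^p+\sum_n2^{n\theta}\|\fl(\zeta_nu)\|_p^p .
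\]
We write $u\in\frH_{p,\theta}$ if $u\in\bH^\alpha_{p,\theta}$, $Yu\in L_{p,\theta}$, and \eqref{bc} holds.

\begin{theorem}[Weighted estimates]\label{thm_w}
Let $\Omega=\bR^d_+$, $\alpha\in(0,2)$, $a\in[0,1)$, $p\in(1,\infty)$, and $\lambda\ge0$. Suppose that
\begin{gather}
(\alpha-\gamma)p-2-\alpha<\theta<(2+\alpha+\gamma)p-2-\alpha,\label{r1}\\
-1<\theta<mp-1.\label{r2}
\end{gather}
Then for every $f\in L_{p,\theta}$ there is a unique $u\in\frH_{p,\theta}$ with $(P+\lambda)u=f$, and
\begin{equation}\label{west}
\lambda\|u\|_{p,\theta}+\|u\|_{\bH^\alpha_{p,\theta}}+\|\fl u\|_{p,\theta}+\|Yu\|_{p,\theta}\le N\|f\|_{p,\theta},
\end{equation}
where $N=N(d,p,\theta,a,b,L)$.
\end{theorem}

The value $\theta=0$ is admissible precisely when $p<p_*$. Condition \eqref{r2} comes from the long jumps, and we do not claim that it is optimal.

\begin{theorem}[The sharp range]\label{thm_s}
Let $p\in(1,\infty)$ and $\lambda>0$. Define the interval $I$ in each of the following cases.
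\begin{enumerate}
\item[(i)] If $\Omega=\bR^d_+$, $\alpha\in(0,2)$, and $a\in[0,1)$, then $I=(1,p_*)$.
\item[(ii)] If $\Omega$ is a bounded $C^3$ domain, $\alpha\in(1,2)$, and $a\in[0,1)$, then $I=(1,p_*)$.
\item[(iii)] If $\Omega$ is a bounded $C^3$ domain, $\alpha=1$, and $a=0$, then $I=(1,9/2)$ when $\Omega$ is convex and $I=(1,3]$ otherwise.
\end{enumerate}
If $p\in I$, then for every $f\in L_p(Q)$ the equation $(P+\lambda)u=f$ has a unique solution $u\in\So_{p,\loc}$. For every radial $\eta\in C_c^\infty(\bR^d)$,
\[
\|u\|_p+\|\eta u\|_{S_p}\le N\|f\|_p,\qquad N=N(d,p,a,b,\lambda,L,\Omega,\eta).
\]
In case (i) one can take $\eta\equiv1$. If $p\notin I$, then there is an $f\in L_p(Q)$ for which the equation has no solution in $\So_{p,\loc}$.
\end{theorem}

\begin{remark}
If $f=0$ for $t<0$, then uniqueness with $T=0$ shows that $u=0$ for $t<0$. Multiplying by $e^{\lambda t}$, we therefore also solve the problem on a finite interval $(0,T)$ with $\lambda=0$ and zero initial data.
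\end{remark}

\section{Analysis of barrier functions}\label{sec_bar}

In this section $\Omega=\bR^d_+$. Let $\kappa=(\psi(e_1)^2+b_1^2)^{1/2}$. By \eqref{marg}, on functions of $(x_1,v_1)$ we have
\[
P=v_1\partial_{x_1}+\kappa A,\qquad A:=\sin(\pi\tau)(-\partial_{v_1}^2)^{\alpha/2}-\cos(\pi\tau)\partial_{v_1}.
\]
The following one dimensional result is proved in Appendix \ref{app_1d}.

\begin{lemma}\label{lem_1d}
For every $\beta\in(-2-\gamma_0,\gamma_0]$ there is a real function $\varphi=\varphi_\beta\in C^\infty(\bR)$ such that
\begin{equation}\label{ode}
A\varphi+\frac zm(\beta\varphi-z\varphi')=0,\qquad |\varphi^{(k)}(z)|\le N_k(1+|z|)^{\beta-k},\quad k\ge0.
\end{equation}
With $\omega=(1+\beta)/m$, it satisfies
\begin{equation}\label{cpm}
\lim_{z\to\pm\infty}|z|^{-\beta}\varphi(z)=c_\pm(\beta):=m^{1+\omega}\Gamma(1+\omega)\frac{\sin\big(\pi\omega(\frac m2\pm\tau)\big)}{\omega},
\end{equation}
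where the quotient is extended continuously to $\omega=0$. If $\beta<\gamma_0$, then $c_\pm(\beta)>0$ and $\varphi>0$.
\end{lemma}

\begin{corollary}\label{cor_H}
The function $H_\beta:=(\kappa x_1)^{\beta/m}\varphi_\beta\big(v_1(\kappa x_1)^{-1/m}\big)$ satisfies $PH_\beta=0$ and $|D_v^kH_\beta|\le N\rho^{\beta-k}$ in $Q$. It is continuous up to $\Sigma\setminus\Sigma_0$, where it equals $c_\pm(\beta)|v_1|^\beta$ for $\pm v_1>0$. Moreover:
\begin{enumerate}
\item[(i)] if $-2-\gamma<\beta<\gamma$, then $H_\beta\ge N^{-1}\rho^\beta$ and $c_+(\beta)>ac_-(\beta)$;
\item[(ii)] $c_-(\gamma)>0$, and $H_\gamma$ satisfies \eqref{bc}.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the claims about $c_+/c_-$ need an argument. This ratio is even in $\omega$. It is strictly decreasing for $0\le\omega\le(1+\gamma_0)/m=(m/2+\tau)^{-1}$, because $s\cot s$ decreases on $(0,\pi)$. For $\beta\in[0,\gamma_0]$ it equals $(1-\Pi)/(1+\Pi)$ with $\Pi=\tan(\pi\beta/2)\tan(\pi\tau\omega)$. By \eqref{gamma} it equals $a$ at $\beta=\gamma$. Finally, $|\omega|<(1+\gamma)/m$ means $-2-\gamma<\beta<\gamma$.
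\end{proof}

Concavity turns these solutions into strict supersolutions.

\begin{lemma}\label{lem_h}
Let $\beta\in(-2-\gamma,\gamma)\setminus\{0\}$. There is a function $h(x_1,v_1)$, smooth in $Q$ and continuous up to $\Sigma\setminus\Sigma_0$, such that
\[
N^{-1}\rho^\beta\le h\le N\rho^\beta,\qquad Ph\ge N^{-1}\rho^{\beta-\alpha}.
\]
On $\Sigma$ we have $h=h_\pm|v_1|^\beta$ for $\pm v_1>0$, with $h_+>ah_-$.
\end{lemma}

\begin{proof}
Write $\beta=\ep\beta'$ with $\ep\in(0,1)$ and $\beta'\in(-2-\gamma,\gamma)$. Put $H=H_{\beta'}$ and $h=H^\ep$. Then $h_+/h_->a^\ep\ge a$. Since $PH=0$,
\[
Ph=h\int_{\bR^d}\Theta\Big(\frac{H(x,v+y)}{H(x,v)}\Big)\,\nu(dy),\qquad \Theta(s):=1+\ep(s-1)-s^\ep\ge0.
\]
As $H$ is comparable to $\rho^{\beta'}$ and $\beta'\neq0$, there is an $M$ such that the quotient lies outside $(1/2,2)$ whenever $|y_1|\ge M\rho$. There $\Theta$ is bounded away from zero, and \eqref{marg} gives the claim.
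\end{proof}

The next lemma is the source of the optimality in Theorem \ref{thm_s}.

\begin{lemma}\label{lem_ex}
Let $q=p_*$, and let $U$ be a neighborhood of a point of $\Sigma_0$. There are functions $g_r\in\So_2\cap\So_q$, $r\in(0,1)$, with compact support in $U$, such that $\|g_r\|_q+\|Pg_r\|_q$ is bounded and $\|g_r\|_{\bH^\alpha_q}\to\infty$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
Let $H=H_\gamma$. Splitting the integral for $LH$ at $|y_1|=\rho/2$ gives $|LH|\le N\rho^{\gamma-\alpha}$. The equation then gives $|YH|\le N\rho^{\gamma-\alpha}$.

Take $\chi\in C_c^\infty(U)$ equal to $1$ near the given point, and $\xi\in C_c^\infty(\bR^2)$ equal to $1$ near $0$, both even in $v_1$. Put
\[
H^r:=\big(1-\xi(r^{-m}x_1,r^{-1}v_1)\big)H,\qquad g_r:=\chi H^r.
\]
Then $g_r$ satisfies \eqref{bc} and has compact support, and $D_v^2g_r$ and $Yg_r$ are bounded. So $g_r\in\So_2\cap\So_q$. We have
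\[
Pg_r=\chi PH^r+H^r(Y+b\cdot\nabla_v)\chi-[L,\chi]H^r .
\]
The second term is bounded in $L_q$.

For the first term, $PH^r=-r^{\gamma-\alpha}F(r^{-m}x_1,r^{-1}v_1)$, where
\[
F=P(\xi H)=-P((1-\xi)H).
\]
The function $F$ is bounded, vanishes for large $x_1$, and is $O(|v_1|^{-1-\alpha})$ at infinity. Since $(\alpha-\gamma)q=m+1$, the norm of $PH^r$ in $L_q(dx_1dv_1)$ is finite and independent of $r$.

For the third term let $s=\max\{\gamma,\alpha/2\}$, so that $\alpha-1<s<\min\{1,\alpha\}$. Uniformly in $r$,
\[
|H^r(x,v+y)-H^r(x,v)|\le N\min\{|y|^\gamma,\ \rho^{\gamma-s}|y|^s\}.
\]
By \eqref{cid}, $|[L,\chi]H^r|\le N\rho^{\gamma-s}$ on bounded sets, and this function is locally in $L_q$ because $s<\alpha$. For large $|v|$ the commutator equals $\int_{|y|>1}g_r(v+y)\,\nu(dy)$, which is bounded in $L_q$.

Finally, $YH=v_1\partial_{x_1}H$ is homogeneous of degree $\gamma-\alpha$. It does not vanish identically, since otherwise $H=c_\pm|v_1|^\gamma$ would not be smooth in $Q$. Hence $\|Yg_r\|_q^q\ge N^{-1}\log(1/r)$ for small $r$. As $\|Yg_r\|_q\le\|Pg_r\|_q+N\|g_r\|_{\bH^\alpha_q}$ by \eqref{mult}, the claim follows.
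\end{proof}

\section{A priori estimates for solutions}

\subsection{Zeroth order estimates}\label{sec_zero}

In the half space we set
\[
\sigma:=\theta-\alpha(p-1),\qquad |g|^p_{p,\sigma;E}:=\int_E|g|^p|v_1|^{1+\sigma}\,dt\,dx'dv,\quad E\subset\Sigma .
\]
Let $\mathcal D$ be the set of functions in $C_c^\infty(\bR^{1+2d})$ whose support does not meet $\{\rho=0\}$. The following inequality is the kinetic counterpart of the Hardy type inequality in \cite{DR}.

\begin{lemma}\label{lem_zero}
Let $\Omega=\bR^d_+$ and $\lambda\ge0$, and assume \eqref{r1}. For $u\in\mathcal D$,
\begin{equation}\label{zero}
\|\rho^{-\alpha}u\|_{p,\theta}\le N\|(P+\lambda)u\|_{p,\theta}+N|u-a\cR u|_{p,\sigma;\Sin},
\end{equation}
where $N$ is independent of $\lambda$ and $T$.
\end{lemma}

\begin{proof}
Condition \eqref{r1} says that $-2-\gamma p<\sigma<(2+\gamma)p-2$. Hence we can write
\[
\sigma=(1-p)\beta_1+\beta_2,\qquad \beta_1,\beta_2\in(-2-\gamma,\gamma),\quad\beta_1\ne0 .
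\]
Let $h$ be the function from Lemma \ref{lem_h} with $\beta=\beta_1$, and let $k(x,v)=H_{\beta_2}(x,-v)$. Then $P^*k=0$. Put $r=u/h$ and $w=|u|^ph^{1-p}$.

The function $(u,h)\mapsto|u|^ph^{1-p}$ is convex and homogeneous of degree one. Therefore
\[
w(v+y)\ge p|r|^{p-2}r(v)\,u(v+y)-(p-1)|r(v)|^p\,h(v+y),
\]
with equality at $y=0$. Let $L^\ep$ be the operator with L\'evy measure $1_{|y|>\ep}\nu$. It follows that
\[
L^\ep w\ge p|r|^{p-2}rL^\ep u-(p-1)|r|^pL^\ep h .
\]
For the first order operator $Y+b\cdot\nabla_v$ in place of $L^\ep$, equality holds. Fix $t$ and $x$ with $x_1>0$, multiply by $k$, and integrate in $v$. Since $\beta_2<\alpha$ and $\nu$ is symmetric, Fubini's theorem gives $\int kL^\ep w\,dv=\int wL^\ep k\,dv$. Letting $\ep\downarrow0$ and using $P^*k=0$ and $\lambda\ge0$, we obtain
\[
\int Y(wk)\,dv+(p-1)\int k|r|^pPh\,dv\le p\int k|r|^{p-1}|(P+\lambda)u|\,dv .
\]

Now integrate over $\{t<T,\ x_1>\delta\}$ and let $\delta\downarrow0$. The term at $t=T$ is nonnegative, and $wk$ is continuous up to $\Sigma$. We get
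\[
C_1|u|^p_{p,\sigma;\Sout}-C_2|u|^p_{p,\sigma;\Sin}+N^{-1}\int_Q|u|^p\rho^{\sigma-\alpha}\le N\int_Q|u|^{p-1}|(P+\lambda)u|\rho^\sigma,
\]
where $C_1=h_-^{1-p}c_+(\beta_2)$ and $C_2=h_+^{1-p}c_-(\beta_2)$. By Corollary \ref{cor_H} and Lemma \ref{lem_h}, $C_1>a^pC_2$. Consequently,
\[
C_2|u|^p_{p,\sigma;\Sin}\le C_1|u|^p_{p,\sigma;\Sout}+N|u-a\cR u|^p_{p,\sigma;\Sin}.
\]
Since $\sigma-\alpha=\theta-\alpha p$, H\"older's and Young's inequalities give \eqref{zero}.
\end{proof}

The unweighted version holds in all our domains and gives uniqueness.

\begin{lemma}\label{lem_uni}
Let $\Omega$ be the half space or a bounded $C^3$ domain, $1<p\le q<\infty$, and $\lambda>0$.
\begin{enumerate}
\item[(i)] If $u\in\So_{p,\loc}$ and $Pu\in L_p$, then $\int_Q|u|^{p-2}uPu\ge0$. In particular, $\lambda\|u\|_p\le\|(P+\lambda)u\|_p$.
\item[(ii)] If $u_1\in\So_{p,\loc}$, $u_2\in\So_{q,\loc}$, and $(P+\lambda)u_1=(P+\lambda)u_2$, then $u_1=u_2$.
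\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=u_1-u_2$. For (i), take $q=p$ and $w=u$. Let $\Phi$ be the even convex function with $\Phi(0)=0$ and $\Phi'(s)=\min\{s^{p-1},s^{q-1}\}$ for $s\ge0$. Then $\Phi(w)\in L_1$ and $\Phi'(w)\in L_{p'}\cap L_{q'}$. Take a radial $0\le\eta\in C_c^\infty(\bR^d)$ and put $W=\eta\Phi(w)$. Then $YW\in L_1$, and $W\le\cR W$ on $\Sin$.

The function $W_M=\min\{W,M\}\chi(t/M,x/M)$, where $\chi\ge0$ is a cutoff equal to $1$ near the origin, satisfies the same boundary inequality. It is bounded and has bounded support, so its boundary integrals are finite. Integration along the lines of $Y$ gives $\int_QYW_M\ge0$. Letting $M\to\infty$, we get $\int_QYW\ge0$.

By convexity and the symmetry of $\nu$, $\int\eta\Phi'(w)Lw\le\int\Phi(w)L\eta$. For $w$ mollified in $v$ this is proved as in Lemma \ref{lem_zero}, and it passes to the limit. Thus
\[
\int_Q\eta\Phi'(w)Pw\ge-\int_Q\Phi(w)(L\eta+b\cdot\nabla\eta).
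\]
Take $\eta(0)=1$, replace $\eta$ by $\eta(\cdot/M)$, and let $M\to\infty$. This gives $\int_Q\Phi'(w)Pw\ge0$, and both claims follow.
\end{proof}

\subsection{Higher order estimates}\label{sec_high}

In this subsection $\Omega=\bR^d_+$. Put
\[
\eta_n:=\sum_{|k-n|\le4}\zeta_k,\qquad \mathcal Tu:=\int_{|y_1|\ge\rho/8}|u(t,x,v+y)|\,\nu(dy).
\]
Since $\eta_0=1$ on $\{1/16\le\rho\le16\}$ and $\rho$ is $1$-Lipschitz in $v_1$, we have
\begin{equation}\label{far}
|L((1-\eta_n)u)|\le\mathcal Tu\quad\text{on }\{2^{n-2}<\rho<2^{n+2}\}.
\end{equation}

\begin{lemma}\label{lem_tail}
Assume \eqref{r2}. Then $\|\mathcal Tu\|_{p,\theta}\le N\|\rho^{-\alpha}u\|_{p,\theta}$, and
\[
\|Lu\|_{p,\theta}+\|\fl u\|_{p,\theta}+\|b\cdot\nabla_vu\|_{p,\theta}\le N\|u\|_{\bH^\alpha_{p,\theta}} .
\]
\end{lemma}

\begin{proof}
Fix $x_1$, and let $\bar u(v_1)$ be the $L_p$ norm of $u$ in $(t,x',v')$. If $|y_1|\ge\rho(v_1)/8$, then $\rho(v_1)+\rho(v_1+y_1)\le N|y_1|$. Minkowski's inequality and \eqref{marg} give
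\[
\overline{\mathcal Tu}(v_1)\le N\int_\bR\frac{\bar u(w_1)\,dw_1}{(\rho(v_1)+\rho(w_1))^{1+\alpha}} .
\]
We use $\rho$ as the variable on each half line. It then suffices to bound on $L_p(0,\infty)$ the operator with kernel $K(r,s)=r^{\theta/p}(r+s)^{-1-\alpha}s^{\alpha-\theta/p}$. This kernel is homogeneous of degree $-1$, and \eqref{r2} means exactly that $\int_0^\infty K(1,s)s^{-1/p}\,ds<\infty$. So it is bounded by \cite[Theorem 319]{HLP}. Integration in $x_1$ gives the first claim.

For the second, write $u=\eta_nu+(1-\eta_n)u$ on $\{2^{n-1}<\rho<2^{n+1}\}$, apply \eqref{mult} and \eqref{far}, and sum over $n$. The operator $-\fl$ is a special case of $L$.
\end{proof}

We now show that weak solutions are strong. Let
\[
\theta':=\frac{\alpha p-\theta}{p-1},\qquad \sigma':=\theta'-\alpha(p'-1)=-\frac{\sigma}{p-1}.
\]
Each of \eqref{r1} and \eqref{r2} holds for $(p',\theta')$ if and only if it holds for $(p,\theta)$. The space $L_{p',\theta'}$ is the dual of $L_{p,\theta-\alpha p}$. By Lemma \ref{lem_tail}, the integrals in \eqref{weak} below converge.

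\begin{lemma}\label{lem_high}
Let $T=\infty$ and $\lambda\ge0$, and assume \eqref{r2}. Suppose that $f,\rho^{-\alpha}u\in L_{p,\theta}$, $|g|_{p,\sigma;\Sigma}<\infty$, $g=a\cR g$ on $\Sin$, and
\begin{equation}\label{weak}
\int_Qu\,(P^*+\lambda)\phi=\int_Qf\phi+\int_\Sigma g\phi\,v_1\quad\text{for all }\phi\in\mathcal D.
\end{equation}
Then $u\in\frH_{p,\theta}$, its trace is $g$, and the left side of \eqref{west} is at most
\[
N\big(\|f\|_{p,\theta}+\|\rho^{-\alpha}u\|_{p,\theta}+|g|_{p,\sigma;\Sigma}\big),
\]
where $N$ is independent of $\lambda$.
\end{lemma}

\begin{proof}
We first work at unit scale. Let $A_j=\{1/j<\rho<j\}\subset\bR^{1+2d}$, let $\delta_\Sigma$ be the surface measure on $\Sigma$, and let $\|\cdot\|_{S_p,\lambda}=\lambda\|\cdot\|_p+\|\cdot\|_{S_p}$. The function $w=1_Q\eta_0u\in L_p(\bR^{1+2d})$ satisfies
\begin{equation}\label{weq}
(P+\lambda)w=F+v_1g\,\delta_\Sigma\quad\text{in }A_4,\qquad F:=1_Q\big(f+L((1-\eta_0)u)\big).
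\end{equation}
Put $K=\|F\|_{L_p(A_4)}+\|w\|_p+|\eta_0g|_{p,0;\Sigma}$.

\textbf{1.} We continue $w$ through $\Sout$. Let $Q^-=\{x_1<0\}$ and $\phi\in C_c^\infty(\bR^{1+2d})$. Multiply $(P^*+\lambda+1)\phi$ by $|\phi|^{p'-2}\phi$ and integrate over $Q^-$. Since $\int|\phi|^{p'-2}\phi L\phi\,dv\le0$, we obtain
\[
\|\phi\|_{L_{p'}(Q^-)}+|\phi|_{p',0;\Sout}\le N\|(P^*+\lambda+1)\phi\|_{L_{p'}(Q^-)}+N|\phi|_{p',0;\Sin}.
\]
The Hahn--Banach theorem now gives $\tilde w\in L_p(Q^-)$ with $\|\tilde w\|_p\le NK$ such that
\[
\int_{Q^-}\tilde w\,(P^*+\lambda+1)\phi=-\int_{\Sout}\eta_0g\phi\,v_1
\]
whenever $\phi$ vanishes on $\Sin$. Extend $\tilde w$ by zero and put $W=w+\tilde w$. The boundary terms cancel, so
\[
(P+\lambda)W=F-\tilde w\quad\text{in }A_4\setminus\overline{\Sin}.
\]
By Lemma \ref{lem_int}, for every smooth $\xi(x_1,v_1)$ with support in this open set,
\begin{equation}\label{outest}
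\|\xi W\|_{S_p,\lambda}\le NK\quad\text{on }\bR^{1+2d}.
\end{equation}
In particular, $Lw$ and $b\cdot\nabla_vw$ are locally in $L_p$ there. Then \eqref{weq} shows that the trace of $W$ on $\Sout\cap A_4$ is $g$.

\textbf{2.} We remove the data on $\Sin$. Choose $\xi$ in \eqref{outest} equal to $1$ on $\Sout\cap A_3$, and put
\[
E(t,x,v):=a\,(\xi W)(t,-x_1,x',-v_1,v').
\]
This reflection commutes with $Y$ and with $\fl$. Hence $\|E\|_{S_p,\lambda}\le NK$, and $\|(P+\lambda)E\|_p\le NK$ by \eqref{mult}. The trace of $E$ on $\Sin\cap A_3$ is $a\cR g=g$. Therefore
\[
(P+\lambda)(w-1_QE)=F-1_Q(P+\lambda)E\quad\text{in }A_3\setminus\overline{\Sout},
\]
and Lemma \ref{lem_int} applies to $w-1_QE$.

Write $\zeta_0=\zeta^-+\zeta^+$, where $\zeta^-$ is supported in $A_3\setminus\overline{\Sin}$ and $\zeta^+$ in $A_3\setminus\overline{\Sout}$. On $Q$ we have $\zeta_0u=\zeta^-W+\zeta^+(w-1_QE)+\zeta^+E$. Thus
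\[
\lambda\|\zeta_0u\|_p+\|\zeta_0u\|_{\bH^\alpha_p}\le NK .
\]

\textbf{3.} The dilation $(t,x,v)\mapsto(2^{\alpha n}t,2^{mn}x,2^nv)$ preserves the problem and changes only $\lambda$. By \eqref{far}, we get
\begin{multline*}
\lambda^p\|\zeta_nu\|_p^p+\|\fl(\zeta_nu)\|_p^p\\
\le N\int_{Q\cap G_n}\big(|f|^p+|\mathcal Tu|^p+2^{-n\alpha p}|u|^p\big)+N2^{-n\alpha(p-1)}\int_{\Sigma\cap G_n}|g|^p|v_1|,
\end{multline*}
where $G_n=\{2^{n-5}<\rho<2^{n+5}\}$. Multiply by $2^{n\theta}$, sum over $n$, and use Lemma \ref{lem_tail}. This bounds the first three terms in \eqref{west}, and the equation bounds $Yu$. Finally, \eqref{weak} identifies the trace of $u$ with $g$.
\end{proof}

\section{Proof of Theorems \ref{thm_w} and \ref{thm_s}}\label{sec_proof}

For existence it is enough to consider $T=\infty$, since $f$ can be extended by zero.

\begin{proof}[Proof of Theorem \ref{thm_w}]
\textbf{1.} We construct a weak solution by duality, in the manner of \cite{Ca}. The map $(t,v)\mapsto(-t,-v)$ transforms $P^*$ into $P$ and exchanges $\Sin$ and $\Sout$. So Lemma \ref{lem_zero} gives, for $\phi\in\mathcal D$,
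\begin{align*}
\Big|\int_Qf\phi\Big|&\le\|f\|_{p,\theta}\|\rho^{-\alpha}\phi\|_{p',\theta'}\\
&\le N\|f\|_{p,\theta}\big(\|(P^*+\lambda)\phi\|_{p',\theta'}+|\phi-a\cR\phi|_{p',\sigma';\Sout}\big).
\end{align*}
By the Hahn--Banach theorem there are $u$ and $g$ such that
\[
\int_Qu\,(P^*+\lambda)\phi+\int_{\Sout}g\,(\phi-a\cR\phi)|v_1|=\int_Qf\phi
\]
and $\|\rho^{-\alpha}u\|_{p,\theta}+|g|_{p,\sigma;\Sout}\le N\|f\|_{p,\theta}$. If we put $g=a\cR g$ on $\Sin$, this identity becomes \eqref{weak}. Lemma \ref{lem_high} yields existence and \eqref{west}.

\textbf{2.} Let $u\in\frH_{p,\theta}$ satisfy $(P+\lambda)u=0$, and put $u_M=\sum_{|n|\le M}\zeta_nu$. This function satisfies \eqref{bc}. By \eqref{com} and scaling, $u_M\to u$ in $\bH^\alpha_{p,\theta}$. Since $|Y\zeta_n|\le N\rho^{-\alpha}$, also $Yu_M\to Yu$ in $L_{p,\theta}$. As $\lambda u=-Pu\in L_{p,\theta}$, Lemma \ref{lem_tail} gives $(P+\lambda)u_M\to0$ in $L_{p,\theta}$.

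Fix $M$. Replace $u_M$ by $u_M(t,x+\ep e_1,v)$, and then cut off and mollify as in Appendix \ref{app_wh}. This produces functions in $\mathcal D$, supported in a fixed set $\{1/K\le\rho\le K\}$, that converge to $u_M$ in $S_p(Q_{T'})$ for every $T'<T$. On this set the weights are comparable to $1$, and $|v_1|\ge1/K$ on $\Sigma$. Integration along the lines of $Y$ shows that the traces converge in $L_p(\Sigma\cap\{t<T'\})$ for every $T'<T$. Hence \eqref{zero} holds for $u_M$ on $Q_{T'}$, with zero boundary term. Letting $M\to\infty$, we get $u=0$.
\end{proof}

For $p<p_*$ and $\lambda>0$, Theorem \ref{thm_w} with $\theta=0$ gives a solution in $\So_p$. By Lemma \ref{lem_uni} it is unique in $\So_{p,\loc}$. Thus, in the half space,
\begin{equation}\label{flat}
\lambda\|u\|_p+\|\fl u\|_p+\|Yu\|_p\le N\|(P+\lambda)u\|_p,\qquad u\in\So_p,
\end{equation}
with $N$ independent of $\lambda$. This proves the solvability in case (i) of Theorem \ref{thm_s}.

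We turn to cases (ii) and (iii). Let $\dist$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is $C^3$ near $\partial\Omega$. Fix $R\ge2$, $x_0\in\partial\Omega$, and $|v_0|\le R$. After a translation and a rotation, which also rotates $L$, we have $x_0=0$ and $n_{x_0}=e_1$. Near $0$ introduce
\[
y=\Psi(x):=\big(\dist(x),\,x'-\dist(x)\nabla_{x'}\dist(x)\big),\qquad w=J(x)v,\qquad J:=D\Psi .
\]
Then $\Psi\in C^2$ and $J(0)$ is the identity. On $\partial\Omega$ we have $Jv=(v\cdot n_x,(v-(v\cdot n_x)n_x)')$, so $R_x$ becomes the reflection $w_1\mapsto-w_1$. The operator $P$ becomes
\[
\hat P=\partial_t+w\cdot\nabla_y+B\cdot\nabla_w-L_J,\qquad B:=D^2\Psi(x)[v,v],
\]
where $L_J$ has the symbol $-\psi(J(x)^T\xi)$. Since $\alpha\ge1$, the norm of $S_p$ controls $\nabla_vu$. By smooth approximation, this change of variables therefore preserves $\So_p$, with equivalent norms, for functions supported in the chart and in $\{|v|\le R\}$.

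We define the \emph{model operator} at $(x_0,v_0)$ as the half space operator
\[
P_0=\partial_t+w\cdot\nabla_y+b\cdot\nabla_w-L,\qquad b=\begin{cases}0,&\alpha>1,\\ B(x_0,v_0),&\alpha=1.\end{cases}
\]
Let $U_\delta=\{|x-x_0|<\delta,\ |v|<R\}$. If $\alpha=1$, we also require $|v-v_0|<\delta$ in $U_\delta$. We identify sets and functions with their images in the chart.

\begin{lemma}\label{lem_chart}
(i) For $p\in(1,\infty)$ there is a function $\ep(\delta)$, tending to $0$ as $\delta\downarrow0$ and independent of $(x_0,v_0)$, such that
\[
\|(L_J-L)g\|_{L_p(|x-x_0|<\delta)}+\|(B-b)\cdot\nabla_wg\|_{L_p(U_\delta)}\le\ep(\delta)\|g\|_{\bH^\alpha_p}+N(\delta)\|g\|_p .
\]
(ii) If $p\in I$, then $p<p_*(P_0)$ for every model operator, and the constant in \eqref{flat} is uniform over $x_0\in\partial\Omega$ and $|v_0|\le R$.

(iii) If $p\notin I$, then $p\ge p_*(P_0)$ at some $(x_0,v_0)$ with $v_0\cdot n_{x_0}=0$.
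\end{lemma}

\begin{proof}
(i) For fixed $x$, consider the multiplier $(\psi(J^T\xi)-\psi(\xi))/|\xi|^\alpha$. By the proof of \eqref{mult}, it is bounded on every $L_s(\bR^d)$, $1<s<\infty$, uniformly in $x$. Its supremum, which is its norm on $L_2$, tends to $0$ as $J$ tends to the identity. By interpolation, so does its norm on $L_p$. For the drift we use the continuity of $B$ when $\alpha=1$. When $\alpha>1$ we use $\|\nabla_wg\|_p\le\delta\|g\|_{\bH^\alpha_p}+N(\delta)\|g\|_p$.

(ii), (iii) If $\alpha>1$, then $p_*(P_0)=p_*$ at every point. If $\alpha=1$ and $a=0$, then
\[
p_*(P_0)=\frac{3(1+\tau)}{2\tau},\qquad \tau=\frac12+\frac1\pi\arctan\frac{v_0\cdot D^2\dist(x_0)v_0}{\psi(n_{x_0})}.
\]
This number always exceeds $3$. If $\Omega$ is convex, then $D^2\dist\le0$, so it is at least $9/2$, with equality at $v_0=0$. If $\Omega$ is not convex, there is a tangent vector $e$ at some $x_0$ with $e\cdot D^2\dist(x_0)e>0$. For $v_0=se$ and $s\to\infty$, we get $p_*(P_0)\to3$.

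It remains to prove the uniformity. The rotations and the vectors $b$ that occur for $|v_0|\le R$ form a compact set. By the argument in (i), a small change of these parameters changes $P_0u$ by a small multiple of $\|\fl u\|_p$. So \eqref{flat} holds with a locally uniform constant, and hence with a uniform one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_s}]
Uniqueness is contained in Lemma \ref{lem_uni}. In Steps 1--3 we prove the solvability for $p\in I$ in cases (ii) and (iii).

For $R\ge2$ and small $\delta$, take a finite smooth partition of unity $\{\chi_i\}$ on $\overline\Omega\times\{|v|\le R\}$, and cutoffs $\tilde\chi_i$ equal to $1$ on the support of $\chi_i$. We choose them with an overlap bounded independently of $\delta$. If $\alpha>1$, they depend only on $x$ and have supports of diameter less than $\delta$. If $\alpha=1$, their supports have diameter less than $\delta$ in $(x,v)$. In both cases multiplication by them preserves \eqref{bc}, since $a=0$ when $\alpha=1$.

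To a patch that meets the boundary we assign the chart and the model operator $P_i$ at one of its boundary points. To any other patch we assign $P_i=P$ in a half space that contains the patch in its interior. This is admissible, because $p\in I$ implies $p<p_*$.

\textbf{1.} We claim that, for $u\in\So_{p,\loc}$ and radial $\eta\in C_c^\infty(\{|v|<R\})$,
\begin{equation}\label{loc}
\|\eta u\|_{S_p}\le N\|Pu\|_{L_p(|v|<R)}+N\|u\|_p .
\end{equation}
Suppose first that $u$ is supported in $\{|v|<R\}$. Apply \eqref{flat} with $\lambda=1$ to $\chi_iu$ and $P_i$. By Lemma \ref{lem_chart} (i), for a small fixed $\delta$,
\[
\|\chi_iu\|_{S_p}\le N\|P(\chi_iu)\|_p+N\|u\|_p\le N\|Pu\|_p+N\|u\|_{\bH^{\alpha/2}_p}.
\]
Summation and interpolation give $\|u\|_{S_p}\le N\|Pu\|_p+N\|u\|_p$. The iteration in the proof of Lemma \ref{lem_int}, with radial cutoffs in $v$, turns this into \eqref{loc}.

\textbf{2.} We solve a problem with confined velocities. For $|v|<R$, put
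\[
\ell=-\log(R-|v|),\qquad V=(e^{6\ell}-1)_+ .
\]
Let $X$ be the Banach space of $u\in\So_p$ such that $u=0$ for $|v|\ge R$ and $Vu\in L_p$. Let $\mathcal P_\lambda u$ be the restriction of $(P+\lambda+V)u$ to $\{|v|<R\}$. By Lemma \ref{lem_uni} (i),
\begin{equation}\label{conf}
\lambda\|u\|_p\le\|\mathcal P_\lambda u\|_p,\qquad u\in X .
\end{equation}
We show that $\mathcal P_\lambda:X\to L_p(|v|<R)$ is onto for large $\lambda\ge1$.

Take a smooth partition of unity $\{\xi_j(\ell)\}_{j\ge0}$ with $\xi_0$ supported in $\{\ell<\delta\}$ and $\xi_j$ in $\{|\ell-j\delta|<\delta\}$ for $j\ge1$. Take cutoffs $\tilde\xi_j(\ell)$, equal to $1$ on the support of $\xi_j$ and supported in the same sets with $2\delta$ in place of the bound $\delta$. Put $\lambda_j=\lambda+e^{6j\delta}-1$. Then
\[
\|\tilde\xi_j\|_{C^2_v}\le N(\delta)e^{2j\delta},\qquad |\lambda+V-\lambda_j|\le N\delta\lambda_j\ \text{ on the support of }\tilde\xi_j .
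\]
In the $i$-th chart, let $u_{ij}\in\So_p$ solve $(P_i+\lambda_j)u_{ij}=\chi_i\xi_jf$. By \eqref{flat} and interpolation,
\[
\lambda_j\|u_{ij}\|_p+\lambda_j^{1/2}\|u_{ij}\|_{\bH_p^{\alpha/2}}+\|u_{ij}\|_{S_p}\le N\|\chi_i\xi_jf\|_p,
\]
with $N$ independent of $\delta$ and $\lambda$. Define $\mathcal Gf=\sum_{i,j}\tilde\chi_i\tilde\xi_ju_{ij}$. On $\{|v|<R\}$,
\[
\mathcal P_\lambda\mathcal Gf-f=\sum_{i,j}\tilde\chi_i\tilde\xi_j(\hat P-P_i+\lambda+V-\lambda_j)u_{ij}+\sum_{i,j}[\hat P,\tilde\chi_i\tilde\xi_j]u_{ij}.
\]
The terms of the first sum have bounded overlap. By Lemma \ref{lem_chart} (i), the norm of this sum is at most $N(\ep(\delta)+\delta+N(\delta)/\lambda)\|f\|_p$. By \eqref{com}, the norm of the second sum is at most
\[
N(\delta)\sum_je^{2j\delta}\lambda_j^{-1/2}\|f\|_p .
\]
The series is dominated by $\sum_je^{-j\delta}$, so it tends to $0$ as $\lambda\to\infty$. The same bounds show that the series for $\mathcal Gf$ converges in $X$. Choosing first $\delta$ small and then $\lambda$ large, we get $\|\mathcal P_\lambda\mathcal Gf-f\|_p\le\frac12\|f\|_p$.

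Hence $\mathcal P_{\lambda_*}$ is an isomorphism for all large $\lambda_*$. For $0<\lambda\le\lambda_*$, \eqref{conf} gives
\[
\|u\|_X\le N\|\mathcal P_{\lambda_*}u\|_p\le N(1+\lambda_*/\lambda)\|\mathcal P_\lambda u\|_p .
\]
By the method of continuity, $\mathcal P_\lambda$ is an isomorphism for every $\lambda>0$.

\textbf{3.} Let $u_R\in X$ solve $\mathcal P_\lambda u_R=f1_{|v|<R}$. Then $\lambda\|u_R\|_p\le\|f\|_p$, and $(P+\lambda)u_R=f$ for $|v|<R-1$. By \eqref{loc}, for each $\eta$ we have $\|\eta u_R\|_{S_p}\le N\|f\|_p$ uniformly for large $R$. A weak limit as $R\to\infty$ is the required solution.

\textbf{4.} Let $p\notin I$, in any of the three cases. There is a grazing point $(x_0,v_0)$ at which $q:=p_*(P_0)\le p$. In case (i) we take $P_0=P$, and in the other cases this is Lemma \ref{lem_chart} (iii). Suppose that the equation is solvable in $\So_{p,\loc}$ for every $f\in L_p$. Fix a radial cutoff $\eta$ equal to $1$ on $\{|v|\le|v_0|+1\}$.

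By Lemma \ref{lem_uni} (i) and the closed graph theorem, the map $f\mapsto\fl(\eta u)$ is bounded on $L_p$. Since $2\in I$, the corresponding map is bounded on $L_2$. The two maps agree on $L_2\cap L_p$ by Lemma \ref{lem_uni} (ii). As $2<q\le p$, the Riesz--Thorin theorem shows that the map is bounded on $L_q$. Therefore
\[
\|g\|_{\bH^\alpha_q}\le N\|Pg\|_q+N\|g\|_q
\]
for all $g\in\So_2\cap\So_q$ supported in $\{|v|\le|v_0|+1\}$. By Lemma \ref{lem_chart} (i), the same inequality holds in the chart with $P_0$ in place of $P$, for $g$ supported in a sufficiently small neighborhood of $(x_0,v_0)$. This contradicts Lemma \ref{lem_ex}.
\end{proof}

\appendix

\section{One dimensional profiles}\label{app_1d}

\begin{proof}[Proof of Lemma \ref{lem_1d}]
Note that $-1-m<\beta<\min\{1,\alpha\}$. We write $\int_{(c)}$ for $\frac1{2\pi i}$ times the upward integral along $\operatorname{Re}s=c$.

\textbf{1.} We define $\varphi$. Let
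\[
G(s)=m^{\frac{1-s}m}e^{i\pi\tau\frac{1-s}m}\,\Gamma\Big(\frac{1-s}m\Big)\Gamma\Big(\frac{-\beta-s}m\Big),\qquad \Phi(\xi)=\int_{(c)}G(s)\xi^{s-1}\,ds,\quad\xi>0,
\]
where $-\min\{1,\alpha\}<c<\min\{0,-\beta\}$. By Stirling's formula and $\tau<1$, the function $G$ decays exponentially in vertical strips. It has no poles to the left of the contour. Hence $\Phi(\xi)=O(\xi^{c-1})$ at $0$, and $\Phi$ decays faster than any power at infinity. Put $C_0=m^{1/m}\Gamma(1/m)\cos(\pi\tau/m)>0$ and
\[
\varphi(z)=\frac{1}{\Gamma(-\beta)}\Big(C_0\,\Gamma(-\beta/m)+\operatorname{Re}\int_0^\infty(e^{-iz\xi}-1)\Phi(\xi)\,d\xi\Big).
\]
This function is smooth in $z$ and jointly continuous in $(\beta,z)$, if we set $\varphi_0\equiv mC_0$. The constant $\varphi_0$ has all the required properties, so let $\beta\ne0$.

\textbf{2.} We find the behavior at infinity. For $-1<\operatorname{Re}s<0$ and $z\ne0$, the integral $\int_0^\infty(e^{-iz\xi}-1)\xi^{s-1}d\xi$ converges absolutely and equals $\Gamma(s)(iz)^{-s}$. For $\pm z>0$, Fubini's theorem gives
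\[
\operatorname{Re}\int_0^\infty(e^{-iz\xi}-1)\Phi\,d\xi=\operatorname{Re}\int_{(c)}G(s)\Gamma(s)(iz)^{-s}\,ds=\int_{(c)}M_\pm(s)|z|^{-s}\,ds,
\]
where
\[
M_\pm(s)=m^{\frac{1-s}m}\,\Gamma(s)\Gamma\Big(\frac{1-s}m\Big)\Gamma\Big(\frac{-\beta-s}m\Big)\cos\Big(\pi\tau\frac{1-s}m\mp\frac{\pi s}2\Big).
\]
The cosine cancels the pole of $\Gamma(\frac{1-s}m)$ at $s=1$. Move the contour to a line with $\max\{0,-\beta\}<c'<\min\{m-\beta,m+1\}$. We cross only the simple poles $s=0$ and $s=-\beta$. The first contributes $-C_0\Gamma(-\beta/m)$. The second contributes
\[
\Gamma(-\beta)\,m^{1+\omega}\Gamma(\omega)\cos\Big(\pi\tau\omega\pm\frac{\pi\beta}2\Big)|z|^\beta=\Gamma(-\beta)\,c_\pm(\beta)|z|^\beta,
\]
where we used $\beta=m\omega-1$. Thus
\begin{equation}\label{MB}
\varphi(z)=c_\pm(\beta)|z|^\beta+\frac1{\Gamma(-\beta)}\int_{(c')}M_\pm(s)|z|^{-s}\,ds .
\end{equation}
This proves \eqref{cpm}, locally uniformly in $\beta$, including at $\beta=0$. Differentiation of \eqref{MB} gives the bounds in \eqref{ode}.

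\textbf{3.} We verify the equation. For $\xi>0$ we have $Ae^{-iz\xi}=ie^{-i\pi\tau}\xi^\alpha e^{-iz\xi}$. Since $\xi^\alpha\Phi$ is integrable, we may apply $A$ under the integral that defines $\varphi$. We then insert a factor $e^{-\ep\xi}$, use Fubini's theorem, and let $\ep\downarrow0$. For $z\ne0$ this gives
\[
\Gamma(-\beta)A\varphi(z)=\operatorname{Re}\Big(ie^{-i\pi\tau}\int_{(c)}G(s)\Gamma(s+\alpha)(iz)^{-s-\alpha}\,ds\Big).
\]
Replace $s$ by $s-m$, and use
\[
G(s-m)=e^{i\pi\tau}(s-1)\frac{\beta+s}{m}G(s),\qquad (s-1)\Gamma(s-1)=\Gamma(s).
\]
We obtain
\[
\Gamma(-\beta)A\varphi(z)=-\frac zm\int_{(c+m)}(\beta+s)M_\pm(s)|z|^{-s}\,ds .
\]
The integrand is holomorphic in $0<\operatorname{Re}s<\min\{m-\beta,m+1\}$, so we can move the contour to $c'$. By \eqref{MB}, the integral then equals $\Gamma(-\beta)(\beta\varphi-z\varphi')$. This proves the equation for $z\ne0$, and at $z=0$ it follows by continuity.

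\textbf{4.} We prove the positivity. For $\beta\in(-2-\gamma_0,\gamma_0)$ we have $|\omega|<(m/2+\tau)^{-1}<1$, so $c_\pm(\beta)>0$. By Steps 1 and 2, the function $(1+|z|)^{-\beta}\varphi_\beta(z)$ is jointly continuous for $z\in[-\infty,\infty]$. Hence the set of $\beta$ in this interval with $\varphi_\beta>0$ is open, and it contains $0$.

This set is also relatively closed. Indeed, suppose that $\varphi_\beta\ge0$ and $\varphi_\beta(z_0)=0$. Then $\varphi_\beta'(z_0)=0$, and \eqref{ode} gives $(-\partial_z^2)^{\alpha/2}\varphi_\beta(z_0)=0$. At a minimum point this forces $\varphi_\beta\equiv0$, contrary to \eqref{cpm}. So the set is the whole interval.
\end{proof}

\section{Kinetic equations in the whole space}\label{app_wh}

We first record two inequalities in the variable $v$. After a rotation, $|e\cdot\xi|^\alpha/|\xi|^\alpha$ is a Marcinkiewicz multiplier for every unit vector $e$. Integrating against $\mu$, and using the Riesz transforms when $\alpha=1$, we get
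\begin{equation}\label{mult}
\|Lg\|_p+\|b\cdot\nabla_vg\|_p\le N\|\fl g\|_p .
\end{equation}
Next,
\begin{equation}\label{cid}
[L,\xi]g=gL\xi+\int_{\bR^d}\big(\xi(v+y)-\xi(v)\big)\big(g(v+y)-g(v)\big)\,\nu(dy).
\end{equation}
Since $\|g(\cdot+y)-g\|_p\le N\min\{1,|y|^{\alpha/2}\}\|g\|_{\bH_p^{\alpha/2}}$, it follows as in \cite{CZ,DR} that
\begin{equation}\label{com}
\|[L,\xi]g\|_p\le N\|\xi\|_{C^2_v}\|g\|_{\bH_p^{\alpha/2}}\le N\|\xi\|_{C^2_v}\|g\|_p^{1/2}\|g\|_{\bH^\alpha_p}^{1/2}.
\end{equation}
In particular, smooth cutoffs are bounded multipliers of $\bH^\alpha_p$.

We use the theorem of Chen and Zhang \cite[Theorem 3.3]{CZ} in the following form: under Assumption \ref{ass}, for $p\in(1,\infty)$ and $g\in C_c^\infty(\bR^{1+2d})$,
\[
\|\fl g\|_p\le N(d,p,L)\|(Y-L)g\|_p .
\]
Applied to $g(t,x+bt^2/2,v+bt)$, it gives the same bound with $P$ in place of $Y-L$. Multiplication by $|g|^{p-2}g$ gives $\lambda\|g\|_p\le\|(P+\lambda)g\|_p$. Hence, for $\lambda\ge0$,
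\begin{equation}\label{wh}
\|g\|_{S_p,\lambda}:=\lambda\|g\|_p+\|g\|_{S_p}\le N\|(P+\lambda)g\|_p+N\|g\|_p,
\end{equation}
with $N$ independent of $\lambda$.

This extends to all $g\in S_p(\bR^{1+2d})$ by density. To see this, multiply by $\chi(t/M,x/M^2,v/M)$ with a cutoff $\chi$, and then mollify at scale $\ep$ in $(t,x)$ and at scale $\ep^2$ in $v$. The commutator of $Y$ with this mollification is the convolution with $v\cdot\nabla_xk_\ep$, where $k_\ep$ is the mollifier. Its norm on $L_p$ is $O(\ep)$.

\begin{lemma}\label{lem_int}
Let $O\subset\bR^2$ be bounded and open, $\hat O=\{(t,x,v):(x_1,v_1)\in O\}$, $\xi\in C_c^\infty(O)$, and $\lambda\ge0$. Suppose that $W\in L_p(\bR^{1+2d})$ and that $(P+\lambda)W=F\in L_p(\hat O)$ in the sense of distributions in $\hat O$. Then $\xi W\in S_p(\bR^{1+2d})$ and
\[
\|\xi W\|_{S_p,\lambda}\le N\|F\|_{L_p(\hat O)}+N\|W\|_p,
\]
where $N$ is independent of $\lambda$.
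\end{lemma}

\begin{proof}
After mollifying as above and shrinking $O$ slightly, we may assume that $W\in\bH^\alpha_p$ and $YW\in L_p(\hat O)$. The general case follows by weak compactness.

Put $\xi_0=\xi$. Choose $\xi_k\in C_c^\infty(O)$, $k\ge1$, with $0\le\xi_k\le1$ and $\|\xi_k\|_{C^2}\le N4^k$, such that $\xi_{k+1}=1$ within distance $N^{-1}2^{-k}$ of the support of $\xi_k$. Then
\begin{multline*}
(P+\lambda)(\xi_kW)=\xi_kF+W(Y+b\cdot\nabla_v)\xi_k\\
-[L,\xi_k](\xi_{k+1}W)+\xi_kL\big((1-\xi_{k+1})W\big).
\end{multline*}
The last term involves only jumps longer than $N^{-1}2^{-k}$, so its norm is at most $N2^{\alpha k}\|W\|_p$. Let $A_k=\|\xi_kW\|_{S_p,\lambda}$. By \eqref{wh}, \eqref{com}, and Young's inequality,
\[
A_k\le\tfrac1{32}A_{k+1}+N\|F\|_{L_p(\hat O)}+N16^k\|W\|_p .
\]
For the mollified function, $A_k=O(4^k)$. Multiplying by $32^{-k}$ and summing over $k$ therefore gives the required bound for $A_0$.
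\end{proof}

\end{document}
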